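\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\HH{\mathbb H}
\def\M{\mathcal M}

\title{Homogeneous bounded $\mathbb C$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We classify the homogeneous bounded $\C$-convex domains up to biholomorphism. They are the ball bundles over bounded symmetric domains induced by totally geodesic maps into the Siegel disc. There are finitely many of them in each dimension, and not all of them are symmetric. We also find a convex domain in $\C^2$ that contains no complex line and is not biholomorphic to any bounded $\C$-convex domain.
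\end{abstract}

\maketitle

In this paper we determine which bounded homogeneous domains are biholomorphic to bounded $\C$-convex ones. The symmetrized bidisc and the strongly linearly convex domains exhausting it (see \cite{NPZ}, \cite{PZ1}) show that $\C$-convexity is weaker than convexity even up to biholomorphism. One would therefore like to know which domains can be made $\C$-convex. Bounded homogeneous domains are the classical test for such a question: all of them have unbounded convex models, and the symmetric ones have bounded convex models. It turns out that bounded $\C$-convex models exist for a strictly intermediate class, which can be written down explicitly.

By a \textit{model} of a domain we mean any domain biholomorphic to it. A domain $D\subset\C^n$ is \textit{$\C$-convex} when all its non-empty intersections with complex lines are connected and simply connected. This property is preserved by increasing unions and by projective maps without poles in $D$. A $\C$-convex domain is \textit{linearly convex}, that is, its complement is a union of complex hyperplanes. Moreover, the set of hyperplanes missing it meets every line of the dual projective space in a connected set. For the last two facts see \cite[Theorem 2.3.9]{APS}.

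Let $\mathfrak S_N$ be the Siegel disc, consisting of the complex symmetric $N\times N$ matrices of norm less than one. For $T\in\mathfrak S_N$ and $u\in\C^N$ put
\begin{equation}\label{q}
q_T(u):=\max_{\eta\in\C^N}\Re\big(2\bar\eta^tu-|\eta|^2+\bar\eta^tT\bar\eta\big).
\end{equation}
The maximum is attained when $u=\eta-T\bar\eta$, and it equals $\Re(\bar\eta^tu)$. Let $\M$ be a bounded symmetric domain in its Harish-Chandra realization, which is convex and balanced. Let $\rho:\M\to\mathfrak S_N$ be a complex linear map that is totally geodesic for the invariant metrics. It need not be injective, and we allow $N=0$ or $\M=\{0\}$. Define
\begin{equation}
J(\M,\rho):=\{(\zeta,u,\tau)\in\C\times\C^N\times\M:\ \Im\zeta>q_{\rho(\tau)}(u)\}.
\end{equation}
The fibres of this domain over $\M$ are biholomorphic to the ball.

\begin{theorem}\label{main} A bounded homogeneous domain has a bounded $\C$-convex model if and only if it is biholomorphic to one of the domains $J(\M,\rho)$. Each $J(\M,\rho)$ is homogeneous, and its image under the map $(\zeta,u,\tau)\mapsto(1,u,\tau)/(\zeta+i)$ is bounded and $\C$-convex.
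\end{theorem}

The maps $\rho$ were classified by Satake (see \cite{Sat1}, \cite{Sat2}), so Theorem \ref{main} gives a complete list. Part (c) below should be compared with the existence of continuous families of inequivalent bounded homogeneous domains in every dimension $n\geq7$ (see \cite{PS}).

\begin{corollary}\label{cor} Write $y_j=\Im z_j$.

{\rm (a)} Pyatetskii-Shapiro's non-symmetric homogeneous domain
$$\{(z_1,z_2,z_3,w)\in\C^4:\ y_2>0,\ y_1>y_3^2/y_2+|w|^2\}$$
has a bounded $\C$-convex model.

{\rm (b)} The homogeneous tube $\{z\in\C^5:\ y_3>0,\ y_1y_3>y_4^2,\ y_2y_3>y_5^2\}$ has no bounded $\C$-convex model.

{\rm (c)} In each dimension there are only finitely many homogeneous bounded $\C$-convex domains up to biholomorphism.
\end{corollary}

Without homogeneity, the phenomenon in (b) occurs already in dimension two.

\begin{theorem}\label{tube} Let $P\subset\R^2$ be a bounded open convex polygon whose sides have at least four different directions. Then the convex tube $\R^2+iP$ has no bounded linearly convex model, and hence no bounded $\C$-convex one.
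\end{theorem}

\noindent{\bf Remark.} The earlier results known to us concern convex models. Mok and Tsai \cite{MT} proved that the bounded convex model of an irreducible symmetric domain of rank at least two is unique up to affine maps. The idea that boundary components make a model rigid is theirs. Kai \cite{Kai} proved that the Cayley transform of a homogeneous Siegel domain has a convex image only in the symmetric case. Zimmer \cite{Zim2} found convex domains without complex lines that have no bounded convex model. The observation that a projective map may turn an unbounded convex domain into a bounded $\C$-convex one appears in \cite{Zim1} and \cite{PZ2}. The main content of Theorem \ref{main} is the necessity of its condition.

\noindent{\bf Remark.} A bounded $\C$-convex model of a homogeneous domain need not be a projective image of a convex domain. Take bounded discs $\Delta_1,\Delta_2\subset\C$ with disjoint closures and consider the following relative of the symmetrized bidisc:
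$$\{(\lambda_1+\lambda_2,\lambda_1\lambda_2):\lambda_1\in\Delta_1,\ \lambda_2\in\Delta_2\}.$$
A non-empty section by a line is a disc, or a copy of $\Delta_1\cap\sigma(\Delta_2)$ with a M\"obius involution $\sigma$. This intersection is simply connected, since an involution cannot satisfy $\sigma(\Delta_2)\supset\overline{\Delta_2}$. So we have a bounded $\C$-convex model of the bidisc. Its discs $\lambda_1=\mathrm{const}$ lie on tangents to a conic, whereas in a convex model they lie on parallel lines (see \cite{Suf}).

\medskip

The proof of Theorem \ref{main} runs as follows. We show that $\C$-convexity passes to Kobayashi balls and then to horoballs. This imposes linear conditions on the second derivative of a map onto a $\C$-convex model. From these conditions and boundedness we construct complete quadratic vector fields. They produce a circle action, which reveals the form $J(\M,\rho)$.

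Below $\D$, $\T$ and $\HH$ denote the unit disc, the unit circle and the upper half-plane, and $k_D$ is the Kobayashi distance. For domains exhausted by strongly linearly convex ones, the conclusion of the first lemma is due to Nikolov and Zwonek \cite{NZ}. We avoid exhaustions by using the following theorem on the nonlinear Riemann--Hilbert problem (see \cite{Shn}, \cite{For}). \textit{If $C_\zeta$, $\zeta\in\T$, is a smooth family of smooth Jordan curves surrounding $0$, then there is a continuous $f:\overline\D\times\T\to\C\setminus\{0\}$, holomorphic in the first variable, such that $f(\zeta,\cdot)$ is a homeomorphism of $\T$ onto $C_\zeta$ for each $\zeta\in\T$.}

\begin{lemma}\label{balls} If a bounded $\C$-convex domain $D$ has a convex model, then its Kobayashi balls are $\C$-convex.
\end{lemma}

\begin{proof} Let $\mathcal K=\{k_D(p,\cdot)<R\}$ and let $L$ be a complex line. By Lempert's theorem \cite{Lem}, $k_D$ equals both the Lempert function and the Carath\'eodory distance. In particular $k_D(p,\cdot)$ is plurisubharmonic. Since $L\cap D$ is simply connected, the maximum principle shows that $L\cap\mathcal K$ contains, with any compact set, the bounded components of its complement in $L$. It is therefore enough to show that two points $p_0\ne p_1$ of $L\cap\mathcal K$ lie in the same component.

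Choose $\sigma\in(0,\tanh R)$ and discs $\varphi_0,\varphi_1$ in $D$, holomorphic near $\overline\D$, with $\varphi_j(0)=p$ and $\varphi_j(\sigma)=p_j$. After a slight rescaling, $\varphi_0\neq\varphi_1$ at every point of $\T$. The sets
$$U_\zeta:=\{t\in\C:\varphi_0(\zeta)+t(\varphi_1(\zeta)-\varphi_0(\zeta))\in D\},\quad\zeta\in\T,$$
are bounded simply connected domains containing $0$ and $1$. They vary continuously in the sense of kernel convergence. Indeed, compact subsets of $U_\zeta$ lie in the nearby domains. Each boundary point of $U_\zeta$ comes from a hyperplane missing $D$, and this hyperplane meets the nearby lines at nearby points. Thus the Riemann maps onto $U_\zeta$, normalized at $0$, depend continuously on $\zeta$. Taking the images of a circle of radius close to one and smoothing in $\zeta$, we get a smooth family of Jordan curves $C_\zeta\subset U_\zeta$ surrounding $0$ and $1$. Let $f$ be given by the theorem quoted above.

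The closed interiors of the $C_\zeta$ form a disc bundle over $\T$. Any two of its sections are homotopic, and so are any two sections of the bundle of open interiors. This has two consequences for each $\vartheta\in\T$. First, $f(\cdot,\vartheta)-1$ and $f(\cdot,\vartheta)$ have the same winding number on $\T$, so $f$ omits the value $1$. Second, the boundary of the disc
$$\varphi^\vartheta:=\varphi_0+f(\cdot,\vartheta)(\varphi_1-\varphi_0)$$
is homotopic in $D$ to the boundary of $\varphi_0$. By the argument principle, $\varphi^\vartheta$ avoids every hyperplane missing $D$, so it lies in $D$.

As $\varphi^\vartheta(0)=p$, the loop $\vartheta\mapsto\varphi^\vartheta(\sigma)$ lies in $L\cap\mathcal K$. It winds around both $p_0$ and $p_1$, because $f(\sigma,\cdot)$ is homotopic to $f(1,\cdot)$ in $\C\setminus\{0,1\}$. The union of the loop and the bounded components of its complement is a connected subset of $L\cap\mathcal K$ containing both points.
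\end{proof}

We now fix our notation for homogeneous domains. By \cite{VGP}, every bounded homogeneous domain is biholomorphic to a Siegel domain
$$S=\{(z,w)\in V_\C\times W=\C^n:\ h(z,w):=\Im z-H(w,w)\in\Omega\}.$$
Here $\Omega$ is an open convex cone without lines in a real vector space $V$. The map $H:W\times W\to V_\C$ is Hermitian, linear in the first variable, and $H(w,w)\in\overline\Omega\setminus\{0\}$ for $w\ne0$. The domain $S$ is convex. The function $h$ is preserved by the Heisenberg translations
$$(z,w)\mapsto(z+x+2iH(w,c)+iH(c,c),\,w+c),\quad x\in V,\ c\in W,$$
whose linear parts we denote by $n_c$. Moreover, $S$ can be chosen with the following two properties (see \cite[Chapter 2]{PS}, \cite{RV}).

\smallskip
(S1) We have $V=\bigoplus_{1\le j\le k\le r}V_{jk}$ and $W=\bigoplus_{j=1}^rW_j$, where $V_{jj}=\R e_j$, $e:=e_1+\dots+e_r\in\Omega$ and $H(W_j,W_k)\subset(V_{jk})_\C$; we put $V_{kj}=V_{jk}$. For $t_1,\dots,t_r>0$, the \textit{dilation} that multiplies $V_{jk}$ by $t_jt_k$ and $W_j$ by $t_j$ is an automorphism of $S$. We call the exponent of $t_j$ the \textit{$j$-th weight}.

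(S2) For $j<k$ there are linear maps $N_x$ of $\C^n$, depending linearly on $x\in V_{jk}$, which preserve $V$ and $W$, generate automorphisms of $S$, and satisfy $N_xe_k=x$. They raise the $j$-th weight by one, lower the $k$-th weight by one, and preserve the other weights.
\smallskip

Let $\Omega^*$ be the set of non-zero real functionals that are non-negative on $\Omega$. We extend them to $\C^n$ by $\ell(z,w)=\ell(z)$. By (S1), $e_j\in\overline\Omega$, and the coordinate $e_j^*$ along $e_j$ belongs to $\Omega^*$. The form $e_j^*H$ depends only on the components in $W_j$ and is positive definite there.

Let $j<k$ and $0\ne x\in V_{jk}$. The curve $\exp(sN_x)e_k=e_k+sx+\frac12s^2N_xx$ lies in $\overline\Omega$, so $N_xx$ is a positive multiple of $e_j$. We call $x$ \textit{normalized} if $N_xx=2e_j$. Then $x^*:=\frac12e_j^*\circ N_x$ depends only on the component in $V_{jk}$, and $x^*(x)=1$. These functionals span the dual of $V_{jk}$. Applying $\exp(sN_x)$ to $e_k$ and to $e_j^*$ we see that, for real $s,t$,
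\begin{equation}\label{conic}
\begin{gathered}
v_t:=e_j+tx+t^2e_k\in\overline\Omega,\qquad \ell_t:=t^2e_j^*-2tx^*+e_k^*\in\Omega^*,\\
\ell_s(v_t)=(s-t)^2.
\end{gathered}
\end{equation}
Replacing $t$ by $1/t$ shows that \eqref{conic} holds for $j>k$ as well.

Let $E_j^d$ be the subspace of $\C^n$ with $j$-th weight $d$. Then $\C^n=E_j^2\oplus E_j^1\oplus E_j^0$ and $E_j^2=\C e_j$. Write points accordingly as $(\zeta,u,\tau)$, and let $S_j$ be the projection of $S$ to $E_j^0$. If $(\zeta,u,\tau)\in S$, subtract $i\varepsilon e$, let $t_j\to0$ in (S1), and add $i(e_j+\varepsilon\sum_{k\ne j}e_k)\in i\Omega$. This gives $(i,0,\tau)\in S$. Using the dilations again, we get
\begin{equation}\label{fibre}
S=\{(\zeta,u,\tau):\tau\in S_j,\ \Im\zeta>Q_\tau(u)\},\qquad 0\le Q_\tau(u)\le C(\tau)|u|^2.
\end{equation}

For $\ell\in\Omega^*$ put $W_\ell:=\{w:\ell H(w,w)=0\}$; then $\ell H(W_\ell,\cdot)=0$. Let $T_\ell$ be the complex span of $W_\ell$ and $\overline\Omega\cap\ker\ell$. For $c\in W$ put
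$$\lambda_{\ell,c}(z,w):=\ell(n_c^{-1}(z,w))=\ell(z-2iH(w,c)).$$
We call a symmetric bilinear map $B:\C^n\times\C^n\to\C^n$ \textit{admissible} if $\lambda_{\ell,c}\circ B(n_c\xi,\cdot)$ is a multiple of $\lambda_{\ell,c}$ for all $\ell\in\Omega^*$, $c\in W$ and $\xi\in T_\ell$. Admissible maps form a vector space that is invariant under the dilations. It contains the maps $(u,u')\mapsto\psi(u)u'+\psi(u')u$ with $\psi$ linear.

In the next two lemmas $r\geq2$, $F$ is a biholomorphism of $S$ onto a bounded $\C$-convex domain, and
$$B(p):=dF(p)^{-1}d^2F(p),\quad p\in S.$$

\begin{lemma}\label{adm} The map $B(p)$ is admissible for every $p\in S$.
\end{lemma}

\begin{proof} First let $p=(iy,0)$ with $y\in\Omega$. We claim that $p+S$ is the union of the balls
$$\mathcal K_t:=\{k_S((ity,0),\cdot)<\tfrac12\log t\},\quad t>1,$$
which increase with $t$ by the triangle inequality. Let $q=(z,c)\in\mathcal K_t$ and $\ell\in\Omega^*$. The function $\lambda_{\ell,c}+i\ell H(c,c)$ maps $S$ into $\HH$. Its imaginary part equals $\ell(h(q))$ at $q$ and is at least $t\ell(y)$ at $(ity,0)$. The Schwarz lemma gives $\ell(h(q))>\ell(y)$, so $q\in p+S$. Conversely, let $h(q)-sy\in\Omega$ for some $s>1$. Then $\zeta\mapsto q+(\zeta-is)y$ maps $\HH$ into $S$. The distance between $q+i(t-s)y$ and $(ity,0)$ tends to zero as $t\to\infty$, as one sees by applying $(z,w)\mapsto(z/t,w/\sqrt t)$. So $q\in\mathcal K_t$ for large $t$, and the claim follows.

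Consider the map
$$G(Z):=dF(p)^{-1}(F(p+Z)-F(p))=Z+\tfrac12B(Z,Z)+O(|Z|^3),$$
where $B=B(p)$. It is biholomorphic near $\overline S$, and $G(S)$ is $\C$-convex by the claim and Lemma \ref{balls}. We show that
\begin{equation}\label{nonvanish}
\ell\circ G\text{ has no zeros in }S\text{ for every }\ell\in\Omega^*.
\end{equation}

Let $v\in\partial\Omega$, and let $\mu$ be an affine function that vanishes at $G(iv,0)$ and has no zeros in $G(S)$. The directions from $(V+i(\Omega+\R v))\times W$ point into $S$ at $(iv,0)$. By Hurwitz's theorem, the differential of $\mu\circ G$ at $(iv,0)$ has no zeros on this set. It is therefore a multiple of some $\ell\in\Omega^*$ with $\ell(v)=0$.

Let $\Gamma$ be the set of hyperplanes through $0$ that miss $G(S)$. It is closed, and the case $v=0$ shows that it lies in the projectivization of $\Omega^*$. Let $v$ be a boundary point at which $\Omega$ has a unique supporting functional $\ell$, up to a factor. By linear convexity, the hyperplane $G(isv,0)+dG(isv,0)\ker\ell$ misses $G(S)$ for every $s>0$. Letting $s\to0$ we get $\ker\ell\in\Gamma$. Such functionals generate a dense subcone of $\Omega^*$ (see \cite[Theorem 18.8]{Roc}). Finally, the projective line through two points of $\Gamma$ meets $\Gamma$ in a connected subset of a real arc, so $\Gamma$ contains the segment between them. This proves \eqref{nonvanish}.

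Fix $\ell\in\Omega^*$. Let $Z=(x+iv,w)$ with $x\in V$, $v\in\overline\Omega$ and $\ell(x)=\ell(v)=0$. For $\zeta\in\HH$ and $s>0$, the point $Z_s=sZ+s^2(\zeta e+iH(w,w),0)$ lies in $S$, and
$$s^{-2}\ell(G(Z_s))\to\zeta\ell(e)+i\ell H(w,w)+\tfrac12\ell B(Z,Z)\quad\text{as }s\to0.$$
By \eqref{nonvanish} and Hurwitz's theorem, the limit has no zeros in $\HH$. Hence
\begin{equation}\label{pos}
\Im\ell B(Z,Z)+2\ell H(w,w)\geq0.
\end{equation}
Let $\xi$ belong to $\overline\Omega\cap\ker\ell$ or to $W_\ell$. Taking $Z=\zeta\xi$ with arbitrary $\zeta\in\HH$ in \eqref{pos} gives $\ell B(\xi,\xi)=0$. Next take $Z=\zeta\xi+tu$ with $u\in(V\cap\ker\ell)\times W$ and small $t\in\R$. The term linear in $t$ must vanish, so $\ell B(\xi,u)=0$. By complex linearity this holds for all $\xi\in T_\ell$ and $u\in\ker\ell$.

Composing $F$ with Heisenberg translations, we obtain
$$\lambda_{\ell,c}B(p)(n_c\xi,n_cu)=0,\quad \xi\in T_\ell,\ u\in\ker\ell,$$
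whenever $p=(z,w)\in S$ and $c=w$. The left-hand side is holomorphic in $p$ and polynomial in $\bar c$, so it vanishes for all $p$ and $c$.
\end{proof}

Let $v\in\partial\Omega$. The functionals $\lambda_{\ell,c}$ with $\ell(v)=0$ form a connected family of left eigenvectors of $B(p)(v,\cdot)$. They therefore have a common eigenvalue $\beta(v)$, which depends on $p$:
\begin{equation}\label{beta}
\lambda_{\ell,c}B(v,\cdot)=\beta(v)\lambda_{\ell,c}\quad\text{if }\ell(v)=0.
\end{equation}
We call an index $j$ \textit{isolated} if $V_{jk}=0$ for all $k\ne j$.

\begin{lemma}\label{lines} Suppose that $j$ is not isolated. Put $\beta_j:=\beta(e_j)$ and $g_j:=e_j^*B(e_j,e_j)$. Then at every point of $S$
\begin{align}
B(e_j,\tau)&\in\beta_j\tau+E_j^1+E_j^2,&&\tau\in E_j^0,\label{l0}\\
B(e_j,u)&\in\tfrac12g_ju+E_j^2,&&u\in E_j^1,\label{l1}\\
B(e_j,e_j)&=g_je_j.\label{l2}
\end{align}
\end{lemma}

\begin{proof} Let $\ell$ run over the $e_k^*$ with $k\ne j$ and over the functionals \eqref{conic} for pairs of indices different from $j$. The corresponding $\lambda_{\ell,c}$ span the annihilator of $E_j^1+E_j^2$. So \eqref{beta} gives \eqref{l0}, and it shows that $B(e_j,e_j)\in E_j^1+E_j^2$.

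Take $k\neq j$ and a normalized $x\in V_{jk}$, and use the notation \eqref{conic}. The polynomial $\ell_\sigma B(v_s,v_t)$ has degree at most two in each of $\sigma,s,t$ and is symmetric in $s,t$. For $\sigma=t$ it equals $\beta(v_t)(s-t)^2$. Hence $\beta(v_t)$ is a polynomial in $t$ of degree at most two, and
\begin{multline}\label{P}
\ell_\sigma B(v_s,v_t)=\beta(v_t)(\sigma-s)^2+\beta(v_s)(\sigma-t)^2+\\
(\sigma-s)(\sigma-t)\big(\kappa_0+\kappa_1(s+t)+\kappa_2st\big)
\end{multline}
for some numbers $\kappa_0,\kappa_1,\kappa_2$. Put $t=0$ and compare the coefficients of $\sigma^2$, $\sigma$, $\sigma s$ and $\sigma s^2$. We get $g_j=2\beta_j+\kappa_0$ and
\begin{equation}\label{coeff}
x^*B(e_j,e_j)=0,\qquad x^*B(e_j,x)=\tfrac12g_j,\qquad x^*B(e_j,e_k)=\tfrac12\kappa_1.
\end{equation}
In particular $B(e_j,e_j)$ has no component in any $V_{jk}$, $k\ne j$.

Let $w_t$ be the component of $B(e_j,v_t)$ in $W$. The terms of \eqref{beta} that contain $c$, taken for $v=v_0$ and for $v=v_t$, give $e_k^*H(w_t,\cdot)=0$ and $\ell_tH(w_t,\cdot)=0$. By the first equality, $w_t$ has no component in $W_k$. For $c\in W_j$ the second one then reads $t^2e_j^*H(w_t,c)=0$. So $w_t$ has no component in $W_j$ for $t\neq0$, and by continuity also for $t=0$. This proves \eqref{l2}.

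It remains to prove \eqref{l1}, and here we use the boundedness of $F$. Fix $p\in S$, and let a prime denote differentiation along the half-plane $p+\zeta e_j$, $\Im\zeta\ge0$. By \eqref{l2} we have $F''=g_jF'$. Hence $F(p+\zeta e_j)=F(p)+\phi(\zeta)\omega$, with a vector $\omega\ne0$ and a bounded non-constant solution $\phi$ of $\phi''=g_j\phi'$. Let $0\ne u\in E_j^1$ and $A(\zeta):=dF(p+\zeta e_j)u$. Differentiating $F''=g_jF'$ in the direction $u$, we get $A''\equiv g_jA'$ modulo $\C\omega$. Thus $A\equiv A_0+\phi A_1$ with constant vectors $A_0,A_1$.

By \eqref{fibre}, $S$ contains a disc in the direction $u$, centred at $p+ise_j$, of radius at least a constant times $\sqrt s$. So $A(is)\to0$ as $s\to\infty$, by the Cauchy estimates. If $\phi_\infty$ is a limit point of $\phi(is)$, it follows that $A\equiv(\phi-\phi_\infty)A_1$. Since $dF$ is invertible, $\phi$ omits $\phi_\infty$. As $A'=dF\,B(e_j,u)$, we conclude that
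$$B(e_j,u)\equiv\frac{\phi'}{\phi-\phi_\infty}\,u\pmod{\C e_j}.$$
The scalar does not depend on $u$. Taking $u=x$ and using \eqref{coeff}, we see that it equals $g_j/2$.
\end{proof}

We call an index $j$ \textit{symmetric} if there is a symmetric bilinear map $B_j$ with the following properties:
\begin{itemize}
\item $B_j$ lowers the $j$-th weight by two and preserves the other weights, the weight of a pair being the sum of the weights;
\item $B_j(e_j,u)=d\cdot u$ for $u\in E_j^d$, $d=0,1,2$;
\item the vector field $X_j(Z):=\frac12B_j(Z,Z)$ is complete on $S$.
\end{itemize}
The first two properties imply that $B_j(E_j^0,\cdot)=0$ and
\begin{equation}\label{Xj}
X_j(\zeta,u,\tau)=\big(\zeta^2,\zeta u,\tfrac12B_j(u,u)\big).
\end{equation}
An isolated index is symmetric. Indeed, in that case $S$ is the product of $\{\Im\zeta>e_j^*H(u,u)\}$ and $S_j$, and the field $(\zeta^2,\zeta u,0)$ is complete.

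For the next lemma we need some facts about cones. Let $\mathfrak g$ be the Lie algebra of the linear automorphism group of $\Omega$. A real linear map $M$ belongs to $\mathfrak g$ if and only if $\ell(Mv)=0$ whenever $v\in\overline\Omega$, $\ell\in\Omega^*$ and $\ell(v)=0$ (see \cite{SV}). Let $\varphi$ be the characteristic function of $\Omega$, and let $\langle\cdot,\cdot\rangle$ be the Hessian of $\log\varphi$ at $e$, which is positive definite (see \cite[Chapter I]{FK}). For $M\in\mathfrak g$ we have $d\log\varphi(y)(My)=-\operatorname{tr}M$. Differentiating this at $e$, also for $M=\mathrm{id}$, gives $\langle Me,x\rangle=\langle e,Mx\rangle$. If $Me=0$, then $M$ is skew-symmetric. Two consequences follow.

\smallskip
(C1) If $M\in\mathfrak g$ is nilpotent and $Me=0$, then $M=0$.

(C2) If $\delta:V\times V\to V$ is symmetric and bilinear, $\delta(x,\cdot)\in\mathfrak g$ for all $x$, and $\delta(e,e)=0$, then $\delta=0$.
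\smallskip

For (C2), note that $\delta(e,\cdot)$ is skew-symmetric, while $\langle\delta(e,x),y\rangle=\langle e,\delta(x,y)\rangle$ is symmetric in $x,y$. So $\delta(e,\cdot)=0$, and every $\delta(x,\cdot)$ is skew-symmetric. A trilinear form that is symmetric in its first two variables and skew in its last two vanishes.

\begin{lemma}\label{field} If, in the situation of Lemma \ref{lines}, $g_j\ne2\beta_j$ at some point of $S$, then $j$ is symmetric.
\end{lemma}

\begin{proof} At this point, take the component of $B$ that lowers the $j$-th weight by two and preserves the others. It is admissible, since the space of admissible maps is invariant under dilations. Subtract from it the map $(u,u')\mapsto\beta_j(e_j^*(u)u'+e_j^*(u')u)$, and multiply the result by $2/(g_j-2\beta_j)$. By Lemma \ref{lines} we obtain an admissible map $B_j$ with the first two required properties. We must show that $X_j$ is complete.

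Put $V^0=V\cap E_j^0$ and $W^0=W\cap E_j^0$. Comparing weights, we can write
$$B_j((z,w),(z',w'))=\big(a(z,z'),\,b(z,w')+b(z',w)\big),$$
where $b(\cdot,W^0)=0$. We claim that
\begin{equation}\label{strong}
\lambda_{\ell,c}B_j(n_c\xi,\cdot)=0,\quad \ell\in\Omega^*,\ c\in W,\ \xi\in T_\ell.
\end{equation}
We know that the left-hand side is a multiple of $\lambda_{\ell,c}$. If $\ell(e_k)\ne0$ for some $k\ne j$, evaluate it at $e_k\in E_j^0$. Otherwise, the non-negativity of $\ell$ on the curves \eqref{conic} shows that $\ell$ is a multiple of $e_j^*$. Then $\lambda_{\ell,c}$ depends only on the components in $\C e_j\oplus W_j$. These vanish for $n_c\xi$, and hence for $B_j(n_c\xi,e_j)$. So in this case we evaluate at $e_j$.

For $\xi\in\overline\Omega\cap\ker\ell$, the identity \eqref{strong} says that
\begin{equation}\label{ing}
a(x,\cdot)\in\mathfrak g_\C,\qquad H(b(\cdot,w),w')\in\mathfrak g_\C
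\end{equation}
for all $x,w,w'$. For $\xi\in W_\ell$, evaluated on $W$, it says that
\begin{equation}\label{cubic}
\ell H\big(b(H(\xi,c),w),c\big)=0,\quad \xi\in W_\ell,\ c,w\in W.
\end{equation}
Since $a(e,e)=2e_j$, (C2) applied to the imaginary part of $a$ shows that $a$ is real on $V\times V$.

Next we prove that
\begin{equation}\label{der}
a(x,H(w,w'))=H(b(x,w),w')+H(w,b(\bar x,w')),\quad x\in V_\C.
\end{equation}
It suffices to consider real $x$. If $w,w'\in W^0$, both sides vanish. If $w\in W_j$ and $w'\in W^0$, the difference of the two sides, as a function of $x$, lies in $\mathfrak g_\C$, vanishes at $e$, and lowers the $j$-th weight by one. So it is zero by (C1). The case $w\in W^0$, $w'\in W_j$ follows by conjugation. Finally, for $w\in W_j$ apply (C2) to
$$\delta(x,y):=e_j^*H(w,w)\,a(x,y)-2\Re H(b(x,w),b(y,w)).$$
The equality $\delta(x,e)=0$ is \eqref{der} for $w'=w$, and polarization gives \eqref{der} on $W_j\times W_j$.

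Let $w_1\in W_j$ and $w_0\in W^0$. We show that
\begin{equation}\label{zero}
b(H(w_1,w_0),w_1)=0.
\end{equation}
This vector lies in $W^0$. The functionals $\ell\in\Omega^*$ with $\ell(e_j)=0$ separate the points of $V^0_\C$, and $w_1\in W_\ell$ for each of them. So \eqref{cubic} gives $H(b(H(w_1,w_0),w_1),w_0)=0$. By \eqref{der} this means that $a(H(w_1,w_0),H(w_1,w_0))=0$. Polarizing in $w_0$ and using \eqref{der} again, we get $H(b(H(w_1,w_0),w_1),w_0')=0$ for all $w_0'\in W^0$. This proves \eqref{zero}.

Now let $w=w_1+w_0$. Put $K=H(w,w)$, $K'=H(w_0,w_1)$, and $H(w_1,w_1)=\gamma e_j$. By \eqref{zero} we have $b(K,w)=\gamma w_1+b(K',w_1)$. By \eqref{der} and \eqref{zero},
$$H(b(K',w_1),w_1)=\gamma K',\qquad H(b(K',w_1),w_0)=a(K',\overline{K'}).$$
Therefore
\begin{equation}\label{real}
H(b(K,w),w)=\gamma^2e_j+\gamma(K'+\overline{K'})+a(K',\overline{K'})\in V.
\end{equation}

By \eqref{Xj}, the trajectories of $X_j=(\frac12a(z,z),b(z,w))$ exist for all real times on $\{\Im\zeta>0\}\supset S$. Consider one of them and write $z=x+iy$. Put $M:=2\Im H(b(\cdot,w),w)$, a linear map of $V$. Then $M\in\mathfrak g$ by \eqref{ing}, and $MK=0$ by \eqref{real}. Using \eqref{der}, we find that $h=y-K$ satisfies
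$$\dot h=a(x,y)-a(x,K)+My=\big(a(x,\cdot)+M\big)h.$$
This is a linear equation with time-dependent coefficients in $\mathfrak g$, so $h$ stays in $\Omega$. Hence $X_j$ is complete on $S$.
\end{proof}

The following elementary lemma will be used twice.

\begin{lemma}\label{proj} Let $U\subset\C^2$ be a convex tube, and let $F:U\to\C^n$ be a holomorphic immersion. Suppose that $\partial_j\partial_kF=\psi_j\partial_kF+\psi_k\partial_jF$ for $j,k=1,2$ and some holomorphic functions $\psi_1,\psi_2$. Then $F$ is unbounded.
\end{lemma}

\begin{proof} Comparing mixed third derivatives gives $\partial_j\psi_k=\psi_j\psi_k$. So $\psi_j=-\partial_jf/f$ for a function $f$ without zeros in $U$, and both $f$ and $fF$ are affine. Since $f$ has no zeros, its linear part does not map $\R^2$ onto $\C$, so it annihilates a non-zero real vector. On real lines in this direction $F$ is affine and non-constant.
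\end{proof}

\begin{proposition}\label{allbutone} If $S$ has a bounded $\C$-convex model, then all indices but at most one are symmetric.
\end{proposition}

\begin{proof} Suppose that $j<k$ are both non-symmetric, and hence not isolated. By Lemma \ref{field}, $g_j=2\beta_j$ and $g_k=2\beta_k$ for every biholomorphism $F$ of $S$ onto a bounded $\C$-convex domain. Fix such an $F$.

Let $x\in V_{jk}$ be normalized. For $t\ne0$ we have $v_t=t^2\exp(N_x/t)e_k$. The equality $g_k=2\beta_k$ for the map $F\circ\exp(N_x/t)$, together with \eqref{l2}, gives $B(v_t,v_t)=2\beta(v_t)v_t$. Putting $s=t$ in \eqref{P}, we get $\kappa_0+2\kappa_1t+\kappa_2t^2=0$ for all $t\neq0$. So $x^*B(e_j,e_k)=0$ by \eqref{coeff}. Thus $B(e_j,e_k)$ has no component in $(V_{jk})_\C$; this is trivially true also when $V_{jk}=0$. All its other components are given by \eqref{l0} for $j$ or for $k$. We obtain
$$B(e_j,e_j)=2\beta_je_j,\quad B(e_j,e_k)=\beta_je_k+\beta_ke_j,\quad B(e_k,e_k)=2\beta_ke_k.$$
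By Lemma \ref{proj}, $F$ is unbounded on $ie+\HH e_j+\HH e_k\subset S$, a contradiction.
\end{proof}

\begin{proposition}\label{normal} If all indices different from some $m$ are symmetric, then $S$ is biholomorphic to a domain $J(\M,\rho)$.
\end{proposition}

\begin{proof} Use the coordinates $(\zeta,u,\tau)$ of \eqref{fibre} for the index $m$, and let $N=\dim E_m^1$. Consider the complete vector fields on $S$ of the two forms
$$\Sigma_\tau(u)\partial_\zeta+(\Lambda_\tau u)\partial_u+Y(\tau)\partial_\tau\qquad\text{and}\qquad\sigma_\tau(u)\partial_\zeta+\phi(\tau)\partial_u.$$
Here $\Sigma_\tau$ is a quadratic form, $\Lambda_\tau$ and $\sigma_\tau$ are linear, and everything is holomorphic in $\tau\in S_m$. They form real subspaces $\mathfrak l$ and $\mathfrak n$ of the Lie algebra of $\operatorname{Aut}(S)$. The group $L$ generated by $\mathfrak l$ consists of maps of the form $(\zeta+\Sigma_\tau(u),\Lambda_\tau u,\gamma(\tau))$, and it acts on $\mathfrak n$.

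The group $L$ contains the dilations with $t_m=1$, the maps $\exp N_x$ for $x\in V_{jk}$ with $j,k\ne m$, and the Heisenberg translations with $x,c\in E_m^0$. So the orbit of $\tau_0=i(e-e_m)$ in $S_m$ is open. The domain $S_m$ is convex and contains no complex line, so it is biholomorphic to a bounded domain. As $L$ acts on it by isometries of the Kobayashi distance, the open orbit is also closed. Hence $L$ is transitive on $S_m$.

The field
$$X:=\sum_{j\ne m}(X_j+e_j)+iw\,\partial_w$$
belongs to $\mathfrak l$ and vanishes at $(ie,0)$. At this point the differential of $X_j$ is $iB_j(e_j,\cdot)$. The sum of all weights is two on $V$ and one on $W$. So the differential of $X$ equals $0$, $i$ and $2i$ on $E_m^2$, $E_m^1$ and $E_m^0$, respectively. By Cartan's uniqueness theorem, the flow $G_t$ of $X$ is $2\pi$-periodic, and $G_{\pi/2}$ induces a symmetry of $S_m$ at $\tau_0$. Thus $S_m$ is symmetric. We replace it by its Harish-Chandra realization $\M$, with $\tau_0=0$. Then $G_t$ acts on $\M$ as multiplication by $e^{2it}$.

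The circle acts on the vector bundle $\C^N\times\M$, and on the fibre over $0$ it acts by $e^{it}$. Average the trivial holomorphic connection over the circle, and trivialize the bundle by parallel transport along the rays from $0$. This is a holomorphic change of $u$, linear on the fibres, after which $G_t$ multiplies $u$ by $e^{it}$. Then replace $\zeta$ by the mean value of $\zeta\circ G_t$, which differs from $\zeta$ by a quadratic form in $u$. These changes preserve the forms of the fields in $\mathfrak l$ and $\mathfrak n$. We now have
$$S=\{\tau\in\M,\ \Im\zeta>Q_\tau(u)\},\qquad G_t(\zeta,u,\tau)=(\zeta,e^{it}u,e^{2it}\tau),$$
with a new function $Q$ satisfying $Q_\tau(0)=0$.

The flow of a field from $\mathfrak n$ preserves $S$, so
\begin{equation}\label{flow}
Q_\tau(u+s\phi(\tau))=Q_\tau(u)+s\Im\sigma_\tau(u)+\tfrac12s^2\Im\sigma_\tau(\phi(\tau)),\quad s\in\R.
\end{equation}
For each $\tau$, the map $\mathfrak n\to\C^N$ that assigns $\phi(\tau)$ to a field is injective. Indeed, if $\phi(\tau)=0$, then \eqref{flow} gives $\sigma_\tau=0$. The field then vanishes at $(i,0,\tau)$ and has a nilpotent differential there, so it is zero by Cartan's theorem. For $\tau=0$ the image is invariant under $e^{it}$. It contains $W_m$ and the spaces $V_{mk}$, $k\ne m$, which come from Heisenberg translations. So it is all of $\C^N$. Consequently the map is an $\R$-linear isomorphism for every $\tau$.

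Let $Y_\eta\in\mathfrak n$ be the field with $\phi(0)=\eta$. Then $(G_t)_*Y_\eta=Y_{e^{it}\eta}$, and the right-hand side contains only the harmonics $e^{\pm it}$. On the left-hand side, the terms of degree $d$ in $\tau$ of $\phi$ and of $\sigma$ are multiplied by $e^{i(1-2d)t}$ and $e^{-i(1+2d)t}$, respectively. Therefore
$$Y_\eta=2i(u|\eta)\,\partial_\zeta+(\eta-\rho(\tau)\bar\eta)\,\partial_u,$$
where $\rho$ is a complex linear map into matrices and $(\cdot|\cdot)$ is a sesquilinear form. By \eqref{flow}, $Q_\tau$ is a real quadratic form, and its polar form takes the value $\Re(u|\eta)$ on the pair $u$, $\eta-\rho(\tau)\bar\eta$.

For $\tau=0$ this shows that $(\cdot|\cdot)$ is Hermitian. It is positive definite, since $S$ contains no entire curve. So we may assume that $(u|\eta)=\bar\eta^tu$. For general $\tau$, the symmetry of the polar form shows that $\rho(\tau)$ is a symmetric matrix. If $\|\rho(\tau)\|\geq1$, we may rescale $\tau$ within $\M$ so that the norm equals one. Takagi's factorization then gives $\eta\ne0$ with $\rho(\tau)\bar\eta=\eta$, contrary to the injectivity proved above. Hence $\rho(\M)\subset\mathfrak S_N$. Comparing with \eqref{q} we get $Q_\tau=q_{\rho(\tau)}$.

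It remains to see that $\rho$ is totally geodesic. We have $[Y_\eta,Y_{\eta'}]=-4\Im(\eta|\eta')\,\partial_\zeta$, so $L$ acts on $\mathfrak n\cong\R^{2N}$ symplectically. Assigning to $T$ the complex structure pulled back by $\eta\mapsto\eta-T\bar\eta$ is the standard identification of $\mathfrak S_N$ with $Sp(2N,\R)/U(N)$. The elements of $L$ act complex linearly on $u$, so $\rho$ is $L$-equivariant. Since $\rho(-\tau)=-\rho(\tau)$, the covariant derivative of $d\rho$ vanishes at $0$. By transitivity it vanishes everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The necessity follows from Propositions \ref{allbutone} and \ref{normal}.

Conversely, \eqref{q} shows that $q_{\rho(\tau)}(u)$ is a maximum of real affine functions of $(u,\tau)$. So $J(\M,\rho)$ is convex, and its image under the projective map in the statement is $\C$-convex. Taking $\eta=u/2$ in \eqref{q} gives $q_T(u)\geq|u|^2/2$. Hence $|\zeta+i|\geq1+|u|^2/2$ on $J(\M,\rho)$, and the image is bounded.

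Finally we check homogeneity. The domain $J(\mathfrak S_N,\mathrm{id})$ is the Siegel half-space of degree $N+1$, written as a Siegel domain of the third kind over its boundary component $\mathfrak S_N$. Every symplectic automorphism of the base lifts to it, and the automorphisms covering the identity are transitive on each fibre (see \cite{PS}, \cite[Chapter III]{Sat2}). The domain $J(\M,\rho)$ is the pull-back of this bundle by $\rho$. A totally geodesic map intertwines the symmetries at $\tau$ and at $\rho(\tau)$. So all symmetries of $\M$ lift to $J(\M,\rho)$, and they generate a group transitive on $\M$.
\end{proof}

The proof also gives a criterion that can be checked on examples: $S$ has a bounded $\C$-convex model exactly when at most one index is not symmetric.

\begin{proof}[Proof of Corollary \ref{cor}] (a) Here $r=2$, the coordinates $z_1,z_2$ correspond to $e_1,e_2$, and $z_3$ and $w$ correspond to $V_{12}$ and $W_1$. The field $z_2^2\partial_2+z_2z_3\partial_3+z_3^2\partial_1$ is complete on $\{y_2>0\}$ and preserves $y_1-y_3^2/y_2$. So the index $2$ is symmetric.

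(b) Here $r=3$, the coordinates $z_4,z_5$ correspond to $V_{13},V_{23}$, and $V_{12}=0$. If the index $1$ were symmetric, a field $z_1^2\partial_1+z_1z_4\partial_4+\gamma z_4^2\partial_3$ would be tangent to the smooth part of the boundary. Tangency to $\{y_2y_3=y_5^2\}$ forces $\gamma=0$, and then the field is not tangent to $\{y_1y_3=y_4^2\}$. In the same way, the index $2$ is not symmetric.

(c) There are finitely many bounded symmetric domains in each dimension. By Satake's classification \cite{Sat1}, for given $\M$ and $N$ there are finitely many maps $\rho$ up to the transformations $T\mapsto UTU^t$ with $U$ unitary. These change $J(\M,\rho)$ by the linear map $u\mapsto Uu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}] Suppose that $F$ maps the tube biholomorphically onto a bounded linearly convex domain $D$. Fix a side of $P$. After a real affine change of coordinates it lies on $\{y_1=0\}$, and $P\supset(0,\delta)\times I$ for some interval $I$.

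By the theorems of Fatou and Montel, for almost every $x_1\in\R$ the maps $F(x_1+is,\cdot)$ converge locally uniformly on $\R+iI$ as $s\to0^+$. The limit $f$ takes values in $\partial D$. Choose a complex line through a point of its image that misses $D$. By Hurwitz's theorem, the whole image of $f$ lies in this line, so $\det(f',f'')=0$. For fixed $z_2\in\R+iI$, the function $\det(\partial_2F,\partial_2^2F)$ is bounded on the strip $0<y_1<\delta$. We have shown that its boundary values vanish almost everywhere on $y_1=0$. Hence it vanishes identically.

With $B=(dF)^{-1}d^2F$, this says that at every point the cubic form $\det(v,B(v,v))$ vanishes in the direction $v$ of each side of $P$. There are four such directions, so the form is zero. Thus $B(v,v)=2\psi(v)v$ with $\psi$ linear, and $F$ is unbounded by Lemma \ref{proj}. This is a contradiction.
\end{proof}

\noindent{\bf Remark.} We close with three questions that our arguments do not settle.

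(a) What are all bounded $\C$-convex models of a given $J(\M,\rho)$? The example of the bidisc shows that the answer must differ from the convex one.

(b) Must a Siegel domain with a bounded $\C$-convex model be homogeneous?

(c) Frankel \cite{Fra} proved that a bounded convex domain covering a compact complex manifold is symmetric. Is the same true for bounded $\C$-convex domains?

\begin{thebibliography}{99}

\bibitem{APS} M. Andersson, M. Passare, R. Sigurdsson, \textit{Complex convexity and analytic functionals}, Birkh\"auser, Basel, 2004.

\bibitem{FK} J. Faraut, A. Kor\'anyi, \textit{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{For} F. Forstneri\v c, \textit{Polynomial hulls of sets fibered over the circle}, Indiana Univ. Math. J. 37 (1988), 869--889.

\bibitem{Fra} S. Frankel, \textit{Complex geometry of convex domains that cover varieties}, Acta Math. 163 (1989), 109--149.

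\bibitem{Kai} C. Kai, \textit{A characterization of symmetric Siegel domains by convexity of Cayley transform images}, Tohoku Math. J. 59 (2007), 101--118.

\bibitem{Lem} L. Lempert, \textit{Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. 8 (1982), 257--261.

\bibitem{MT} N. Mok, I-H. Tsai, \textit{Rigidity of convex realizations of irreducible bounded symmetric domains of rank $\geq2$}, J. Reine Angew. Math. 431 (1992), 91--122.

\bibitem{NPZ} N. Nikolov, P. Pflug, W. Zwonek, \textit{An example of a bounded $\C$-convex domain which is not biholomorphic to a convex domain}, Math. Scand. 102 (2008), 149--155.

\bibitem{NZ} N. Nikolov, W. Zwonek, \textit{Convexity properties of Kobayashi balls in Lempert domains}, arXiv:2611.36246.

\bibitem{PZ1} P. Pflug, W. Zwonek, \textit{Exhausting domains of the symmetrized bidisc}, Ark. Mat. 50 (2012), 397--402.

\bibitem{PZ2} P. Pflug, W. Zwonek, \textit{Regularity of complex geodesics and (non)-Gromov hyperbolicity of convex tube domains}, arXiv:1610.06010.

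\bibitem{PS} I. I. Pyatetskii-Shapiro, \textit{Automorphic functions and the geometry of classical domains}, Gordon and Breach, New York, 1969.

\bibitem{Roc} R. T. Rockafellar, \textit{Convex analysis}, Princeton University Press, 1970.

\bibitem{RV} H. Rossi, M. Vergne, \textit{Representations of certain solvable Lie groups on Hilbert spaces of holomorphic functions and the application to the holomorphic discrete series of a semisimple Lie group}, J. Funct. Anal. 13 (1973), 324--389.

\bibitem{Sat1} I. Satake, \textit{Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer. J. Math. 87 (1965), 425--461.

\bibitem{Sat2} I. Satake, \textit{Algebraic structures of symmetric domains}, Iwanami Shoten and Princeton University Press, 1980.

\bibitem{SV} H. Schneider, M. Vidyasagar, \textit{Cross-positive matrices}, SIAM J. Numer. Anal. 7 (1970), 508--519.

\bibitem{Shn} A. I. Shnirel'man, \textit{The degree of a quasi-ruled mapping and a nonlinear Hilbert problem}, Mat. Sb. 89 (1972), 366--389.

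\bibitem{Suf} T. J. Suffridge, \textit{The principle of subordination applied to functions of several variables}, Pacific J. Math. 33 (1970), 241--248.

\bibitem{VGP} E. B. Vinberg, S. G. Gindikin, I. I. Pyatetskii-Shapiro, \textit{Classification and canonical realization of complex homogeneous bounded domains}, Trudy Moskov. Mat. Obshch. 12 (1963), 359--388.

\bibitem{Zim1} A. Zimmer, \textit{Gromov hyperbolicity, the Kobayashi metric, and $\C$-convex sets}, arXiv:1602.01444.

\bibitem{Zim2} A. Zimmer, \textit{Kobayashi hyperbolic convex domains not biholomorphic to bounded convex domains}, arXiv:2006.07939.

\end{thebibliography}

\end{document}
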